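\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{prob}[thm]{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}
\newcommand{\sH}{\mathsf H}
\newcommand{\sK}{\mathsf K}
\newcommand{\sV}{\mathsf V}
\newcommand{\g}{\mathfrak g}
\newcommand{\bp}{\mathbf p}
\newcommand{\bx}{\mathbf x}
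\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Spontaneous breaking of Lorentz symmetry in the vacuum:\\
Modular groups and free Goldstone fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A relativistic quantum field theory may have vacuum states which are
translation invariant and satisfy the spectral condition, but are not Lorentz
invariant. Constant backgrounds of free massless fields are examples, and it is
an old question whether the same can happen in the absence of free fields.
We show that it cannot, for Wightman fields in four dimensions with a stress
tensor, linear energy bounds and Lorentz covariant Wilson expansions.
More precisely, in every vacuum the stress tensor is the sum of a constant, a
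local free massless field, and a field with Poincar\'e invariant Wightman
functions. The free summand carries the whole Goldstone contribution, and it
vanishes if and only if the vacuum is Lorentz invariant. It is constructed
from the difference between the modular groups of wedge algebras and the
Lorentz boosts.
\end{abstract}

\section{Introduction}

Lorentz symmetry enters Quantum Field Theory in two ways. It is a property of
the local structure of a model: the fields are tensors, their short distance
expansions are covariant, and a symmetric stress tensor generates their
transformations. It is also a property of one particular state, the vacuum.
The Wightman axioms postulate the invariance of the vacuum, and the PCT,
Spin--Statistics and Bisognano--Wichmann Theorems depend on this postulate
(\cite{SW00, BW75}). One may instead define a vacuum by translation invariance
and the spectral condition alone, and ask whether the Lorentz symmetry of the
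local structure can then be spontaneously broken.

This question has been approached from several sides:
\begin{itemize}
\item Bjorken proposed to obtain the photon as a Goldstone boson of broken
Lorentz symmetry (\cite{Bj63}), and Kraus and Tomboulis extended the proposal
to the graviton (\cite{KT02}). Tensor fields with non-zero vacuum expectation
values also underlie \cite{KS89} and the ``framids'' of \cite{NPPR15}, whose
absence in nature is left unexplained there. Obstructions are known for
particular effective Lagrangians (\cite{Je04, Ha08, CDGT09}). A perturbative
proof of the invariance of the vacuum is given in \cite{Be13}, where the
possibility of spontaneous breaking is explicitly left open.

\item Locality and the spectral condition enforce a certain amount of Lorentz
symmetry. Wightman functions are finite sums of covariant ones
(\cite{BEG67}), and the lower boundary of the energy-momentum spectrum and the
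dispersion laws of particles are invariant (\cite{BB85, BE02}).
The method of Goldstone's Theorem excludes symmetry breaking if there is a mass gap
(\cite{KRS66, ES67}); see \cite{AN20, KMPR21} for broken boosts in media.
These results do not decide whether the Goldstone bosons can interact.

\item By Borchers' Theorem (\cite{Bo92}), the modular group of a wedge algebra
acts on the translations as a group of boosts, whether or not the vacuum is
Lorentz invariant. For conformal nets, one proves the Bisognano--Wichmann
property by using this fact to control the difference between the modular group
and the geometric flow (\cite{BGL93}, and \cite{MNO26} for Lie groups with a
symmetric Euler element). Without Lorentz covariance the modular action need not be
geometric, already for generalized free fields (\cite{Yn94, GY00}).
\end{itemize}

The symmetry can indeed be broken. One may add a constant to the free Maxwell
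field, or to the gradient of a free massless scalar field, and then form the
tensor product with any other theory (Example~\ref{ex:free}).
\textit{The problem is whether every vacuum which breaks Lorentz symmetry
owes this to a free field.}

We prove that this is the case. We consider local tensor fields on Minkowski
space of dimension $d\geq4$ which obey linear energy bounds and include a stress
tensor $T$. That the breaking is spontaneous is expressed by the Ward identities
for $T$ and by a short distance condition (SD), which limits the singularities
of the non-invariant terms in the two-point function of $T$. For $d=4,5$ we
derive (SD) from the existence of covariant Wilson expansions, without assuming
conformal symmetry at short distances (Proposition~\ref{prop:wilson}).
Our Structure Theorem~\ref{thm:main} provides a decomposition
\begin{equation}\label{eq:intro}
 T_{\mu\nu}=\la T_{\mu\nu}\ra\one+L_{\mu\nu}+T^0_{\mu\nu}
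\end{equation}
into conserved fields which are local with respect to all fields of the theory.
Here $L$ solves the wave equation and has scalar commutators, and all Wightman
functions of $T^0$ are Poincar\'e invariant. The variation of the vacuum under
Lorentz transformations is given by the charges of $L$. No assumption is made on
the energy density and the pressure of the vacuum.
\textit{In particular, in a theory without a free massless field, every vacuum
is Lorentz invariant} (Theorem~\ref{thm:nogo}).

The proof has three parts. We first show that the massive part of the two-point
function of $T$ is Lorentz invariant (Theorem~\ref{thm:massive}). It follows
that the action of a wedge modular group on $T$ differs from the corresponding
boost by an operator solution $\chi$ of the wave equation.
A priori, $\chi$ is only localized with respect to that wedge. In the second
part we show that $\chi$ is a local free field (Theorem~\ref{thm:local}). Here
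we use that $T$ and $T+\chi$ are both local, and that $T$ implements
translations locally. Finally, the fields $\chi$ form a cocycle for the group
generated by the modular groups, and we obtain $L$ by trivializing it.

The material is arranged in the following way:
\begin{itemize}
\item Section~\ref{sec:2} contains the setting, the form of two-point functions
without Lorentz covariance, and examples.
\item Section~\ref{sec:3} is devoted to the two-point function of the stress tensor.
\item In Section~\ref{sec:4} we construct the free fields and prove
\eqref{eq:intro}.
\item In Section~\ref{sec:5} we apply the result to theories with Wilson expansions.
\item Section~\ref{sec:6} describes the limits of the result and some open problems.
\end{itemize}

\noindent{\bf Notation and conventions:}
\begin{itemize}
\item Minkowski space is $\R^d$, $d\geq4$, with basis $e_0,\dots,e_{d-1}$ and
$x\cdot y=x^0y^0-\bx\mathbf y$. The open forward cone is $V_+$. We write
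$x\odot y\in S^2\R^d$ for the symmetric product.
\item $G=\mathrm{SO}_{1,d-1}(\R)_e$ has Lie algebra $\g$, and $F_\ell$ is the
irreducible $G$-module of symmetric traceless tensors of rank $\ell$.
\item For a tensor valued test function, $f_a(x)=f(x-a)$ and
$(g.f)(x)=gf(g^{-1}x)$. Test functions are real unless stated otherwise.
\item For $s\geq0$, $d\sigma_s=(2\pi)^{1-d}\,d\bp/2p^0$ is the invariant measure
on the shell $\{p^2=s,\ p^0>0\}$.
\item The {\it scaling degree} $\sd(w)$ of a distribution is the infimum of all
$r\in\R$ such that $\lambda^{r-d}w(f(\cdot/\lambda))\to0$ for $\lambda\to0$ and
all $f\in C_c^\infty$. If $w(x)=\int e^{-ip\cdot x}d\mu(p)$ for a non-zero positive
matrix valued tempered measure on $\overline{V_+}$, then
\begin{equation}\label{eq:sd}
 \sd(w)=\limsup_{R\to\infty}\frac{\log\tr\mu(\{p^0\leq R\})}{\log R}.
\end{equation}
\end{itemize}

\tableofcontents

\section{Preliminaries}\label{sec:2}

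Let $U(a)=e^{iP\cdot a}$ be a continuous unitary representation of $\R^d$ on a
separable Hilbert space $\cH$, with spectrum in $\overline{V_+}$, whose fixed
vectors are the multiples of a unit vector $\Omega$. We put $H=P^0$,
$\cH^\infty=\bigcap_nD(H^n)$ and $\la A\ra=\la\Omega,A\Omega\ra$. For a Borel set
$I\subseteq[0,\infty)$, let $E_I$ be the spectral projection of
$\{p\neq0: p^2\in I\}$, and abbreviate $E_0=E_{\{0\}}$.
No representation of $G$ on $\cH$ is given.

\subsection{Fields and vacuum representations}

\begin{defn}\label{def:field}
A {\it field} is a linear map $f\mapsto\psi(f)$ from the Schwartz functions with
values in a real tensor representation of $G$ to symmetric operators with
domain $\cH^\infty$, such that $U(a)\psi(f)U(a)^*=\psi(f_a)$ and
\begin{equation}\label{eq:eb}
 \|\psi(f)(\one+H)^{-1}\|\leq|f|
\end{equation}
for some Schwartz seminorm $|\cdot|$. We call $\psi$ a {\it free massless field}
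if $\Box\psi=0$, $\la\psi(f)\ra=0$ and $[\psi(f),\psi(f')]\in\CC\one$ for all
$f,f'$.
\end{defn}

The consequences of the linear energy bound \eqref{eq:eb} that we need are
collected in Appendix~\ref{app:eb}. In particular, $\psi(f)$ is essentially
selfadjoint and preserves $\cH^\infty$. For a family $(\phi_i)$ of fields, let
$\cP(\cO)$ be the unital complex $*$-algebra generated by the $\phi_i(f)$ with $f$
compactly supported in the open set $\cO$, and let $\cP=\cP(\R^d)$.

\begin{defn}\label{def:vac}
The family $(\phi_i)$ is a {\it vacuum representation} if it has the
following properties:
\begin{itemize}
\item[\rm(V1)] {\bf Locality:} $[\phi_i(x),\phi_j(y)]=0$ for $(x-y)^2<0$.
\item[\rm(V2)] {\bf Cyclicity:} $\cP\Omega$ is dense in $\cH$.
\item[\rm(V3)] {\bf Stress tensor:} One of the $\phi_i$ is a symmetric tensor
field $T$ with $\partial^\mu T_{\mu\nu}=0$, and every Killing vector field $\xi$
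satisfies
\begin{equation}\label{eq:ward}
 i\,[T(\theta\zeta\, e_0\odot\xi),\phi_j(f)]
 =\frac{d}{dt}\Big|_{t=0}\phi_j(\exp(t\xi).f).
\end{equation}
Here $f$, $\theta=\theta(x^0)$ and $\zeta=\zeta(\bx)$ are smooth with compact
support, $\int\theta=1$, and the support of $\theta(1-\zeta)$ is spacelike to that
of $f$.
\end{itemize}
The vacuum is {\it Lorentz invariant} if all Wightman functions
$\la\phi_{i_1}(g.f_1)\cdots\phi_{i_n}(g.f_n)\ra$ are independent of $g\in G$.
\end{defn}

From now on we fix a vacuum representation and write
$\Theta=T-\la T\ra\one$.

\subsection{Wedges and modular boosts}

Let $W_R=\{x:x^1>|x^0|\}$ and let $h\in\g$ be the Euler element
$hx=(x^1,x^0,0,\dots,0)$. By a {\it wedge} we mean a set $W=gW_R$, $g\in G$. We put
$h_W=ghg^{-1}$ and $W'=-W$. Let $\cM(W+a)$ be the von Neumann algebra generated by
the unitaries $e^{i\phi_j(f)}$ with $f$ compactly supported in $W+a$. The
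Reeh--Schlieder Theorem (\cite[\S4-2]{SW00}) uses no Lorentz covariance, so that
$\cP(\cO)\Omega$ is dense for every non-empty open set $\cO$. Therefore $\Omega$ is
cyclic and separating for $\cM(W+a)$, and
$\sH(W+a)=\overline{\cM(W+a)_{\rm sa}\Omega}$ is a standard subspace. We write
$\Delta_W$ for the modular operator of $\sH(W)$.

A {\it modular boost} of $W$ is a pair
\[ \gamma=(g,V)=\big(\exp(th_W),\Delta_W^{-it/2\pi}\big),\qquad t\in\R. \]
Let $\Gamma\subseteq G\times\mathrm U(\cH)$ be the group generated by the modular
boosts of all wedges. By Theorem~\ref{thm:borchers}, every $\gamma=(g,V)\in\Gamma$
satisfies
\begin{equation}\label{eq:VU}
 V\Omega=\Omega\quad\mbox{and}\quad VU(a)V^*=U(ga).
\end{equation}
For $u\in V_+$, the operators $P\cdot u$ and $H$ are bounded by multiples of each
other. Hence
\[ \psi^\gamma(f):=V^*\psi(g.f)V \]
defines a right action of $\Gamma$ on fields. It commutes with $\Box$ and maps
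local fields to local fields.

\begin{defn}
A field $\psi$ is {\it relatively local} if $[\psi(x),\phi_i(y)]=0$ for all $i$
and $(x-y)^2<0$. It is {\it $W$-local} if this holds for $x-y\in W'$.
\end{defn}

\begin{lem}\label{lem:basic}
For every wedge $W$ the following assertions hold:
\begin{itemize}
\item[\rm(a)] Let $Y$ be a polynomial in arbitrary smeared fields which commutes
with $\cP(\cO)$ for some non-empty open set $\cO$. If $Y\Omega=0$, then $Y=0$.
\item[\rm(b)] If $\psi$ is $W$-local and $\gamma$ is a modular boost of $W$,
then $\psi^\gamma$ is $W$-local.
\item[\rm(c)] The projections $E_I$ preserve $\sH(W)$ and $\sH(W)'$.
\item[\rm(d)] $\la AE_IB\ra=\la BE_IA\ra$ for $A\in\cP(W+a)$ and $B\in\cP(W'+a)$.
\end{itemize}
\end{lem}

\begin{proof}
(a) $Y$ vanishes on the dense subspace $\cP(\cO)\Omega$. So its formal adjoint
vanishes on $\cH^\infty$, and then so does $Y$.

(b) By Proposition~\ref{prop:eb}(c), $\psi$ is $W$-local if and only if
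$e^{i\psi(f)}\in\cM(W+a)'$ for all $a$ and all $f$ compactly supported in $W'+a$.
Now use $g(W'+a)=W'+ga$ and the relation $V^*\cM(W+ga)V=\cM(W+a)$, which follows from
\eqref{eq:VU} and the Tomita--Takesaki Theorem.

(c) This is contained in Theorem~\ref{thm:borchers}.

(d) We may assume that $a=0$ and that $A$ and $B$ are hermitian. The subspace
$\sV=\overline{\cP(W)_{\rm sa}\Omega}$ is standard with $B\Omega\in\sV'$, and
$E_IA\Omega\in\sV$ by Theorem~\ref{thm:borchers}. Hence $\la AE_IB\ra$ is real.
\end{proof}

Assertion (d) is classically derived from the Jost--Lehmann--Dyson
representation (cf.~\cite{AHR62}).

\subsection{Two-point functions without Lorentz covariance}

Let $S$ be any conserved symmetric tensor field among the $\phi_i$. Its truncated
two-point function
\[ w_S(x)=\la S(x)S(0)\ra-\la S\ra\otimes\la S\ra=\int e^{-ip\cdot x}\,d\mu(p) \]
takes values in the complex bilinear forms on $S^2\R^d$. Let $\cE_n$ be the
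finite dimensional space of polynomials $M$ of degree $\leq n$ with values in these
forms which are {\it harmonic}, i.e., $\Box_pM=0$. The full complex Lorentz group acts on
$\cE_n$ by
\[ (g.M)(p)(\epsilon,\epsilon')=M(g^{-1}p)(g^{-1}\epsilon,g^{-1}\epsilon'). \]
Every polynomial agrees on the shell $p^2=s$ with a unique harmonic polynomial,
whose degree is not larger. The shell is Zariski dense in the complex quadric, so
polynomial identities on the shell extend to the quadric. We call $M$ {\it positive on the
shell} if all $M(p)$, $p$ in the shell, are positive semidefinite hermitian
matrices with respect to a real basis of $S^2\R^d$. We call it {\it conserved} if, for these $p$,
the form $M(p)$ vanishes whenever one of its arguments lies in $p\odot\R^d$.

Part (a) of the following proposition is a version of the finite covariance
theorem of \cite{BEG67}. We include a proof because we need it shell by shell.

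\begin{prop}\label{prop:KL}
{\rm(a)} There exist $n\in\mathbb N$, a measure $\rho$ on $[0,\infty)$ with
$\rho(\{0\})=1$, and a measurable family $M_s\in\cE_n$ such that
\begin{equation}\label{eq:KL}
 \mu=\int M_s\,\sigma_s\,d\rho(s)\quad\mbox{and}\quad M_s(-p)=M_s(p)^\top.
\end{equation}
Almost every $M_s$ is positive and conserved on the shell $p^2=s$.

{\rm(b)} Let $A\in\cP$ be hermitian. Then
$C_0(x)=\la S(x)E_0A\ra-\la AE_0S(x)\ra$ is smooth, and $C_0(0,\cdot)$ has compact
support. There are entire functions $m$ and $B(p)=a(\bp)+p^0b(\bp)$, with
$b(\bp)=\int e^{-i\bp\bx}C_0(0,\bx)\,d\bx$, such that $m\sigma_0$ is the spectral
measure of $E_0A\Omega$ and
\[ \la S(x)E_0A\ra=\int e^{-ip\cdot x}B(p)\,d\sigma_0(p). \]
On the shell $p^2=0$ we have
$|B(p)(\epsilon)|^2\leq m(p)\,M_0(p)(\epsilon,\epsilon)$ for
$\epsilon\in S^2\R^d$.
\end{prop}

\begin{proof}
(a) For a bounded Borel set $I$, write
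\[ \la S(x)E_IS(0)\ra-\la S(0)E_IS(x)\ra=\int e^{-ip\cdot x}\,d\nu_I(p), \]
so that $\nu_I$ is the restriction of $d\mu(p)-d\mu(-p)^\top$ to $p^2\in I$.
By Lemma~\ref{lem:basic}(d) this distribution vanishes for $x^2<0$. Since
$|p^0|\leq|\bp|+{\rm const}$ on the support of $\nu_I$, it has Cauchy data at $x^0=0$,
and they are supported at the origin. Hence the images of $\nu_I$ and $p^0\nu_I$
under $p\mapsto\bp$ have polynomial densities $b_I$ and $a_I$ with respect to
$(2\pi)^{1-d}d\bp$. As $\mu$ is tempered, their degrees are bounded independently of
$I$. Their coefficients are linear combinations of their integrals over finitely many
bounded sets, hence locally finite complex measures in $I$. Choose $\rho$ such that these measures are
absolutely continuous with respect to it and $\rho(\{0\})=1$, and let $a_s,b_s$ be the densities.

Use $(s,\bp)$ as coordinates on the two halves $\pm p^0>0$ of the cone, and let
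$\nu_\pm$ be the corresponding parts of $d\mu(p)-d\mu(-p)^\top$. Then $\nu_++\nu_-$ has
density $b_s$ and $|p^0|(\nu_+-\nu_-)$ has density $a_s$. So $\nu_\pm$ has density
$\pm(a_s+p^0b_s)/2|p^0|$. This is \eqref{eq:KL}, with $M_s$ the harmonic
representative of $a_s+p^0b_s$. Positivity and conservation are inherited from $\mu$.

(b) The function $C_0$ is smooth because $A\Omega\in\cH^\infty$. We repeat the argument
with $I=\{0\}$ for the pairs $(S(x),A)$ and $(U(x)AU(x)^*,A)$. The Cauchy data now have
compact support, so that the densities are entire. The last assertion is the
Cauchy--Schwarz inequality for the continuous density of a positive matrix valued
measure.
\end{proof}

By (b) and (V2), the spectral measure of $U$ on $E_0\cH$ is absolutely continuous with
respect to $\sigma_0$.

\subsection{The short distance condition}

By Proposition~\ref{prop:KL}(a), the distribution $w:=w_T$ generates a finite
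dimensional $G$-module. Let $w^{(\ell)}$ be its isotypic component of type $F_\ell$.
We consider the following property:
\begin{itemize}
\item[\rm(SD)] {\bf Short distance condition:} $\sd(w^{(\ell)})<d+4-\ell$ for all
$\ell\geq2$.
\end{itemize}
It holds trivially if the vacuum is Lorentz invariant. In general, $w^{(\ell)}$ comes from the
expectation values of tensors of rank $\ell$ in the Wilson expansion of $T(x)T(0)$, and (SD)
amounts to a lower bound on their dimensions. This is made precise in
Section~\ref{sec:5}.

\subsection{Examples}

\begin{ex}\label{ex:free}
(a) Let $\varphi$ be the free massless scalar field on Fock space, let $v\in\R^d$, and put
\[ j_\mu=\partial_\mu\varphi+v_\mu\one,\qquad
 T_{\mu\nu}=\;:\!j_\mu j_\nu\!:-\tfrac12\eta_{\mu\nu}:\!j\cdot j\!:. \]
The shift by $v$ is an automorphism of the field algebra, so (V1)--(V3) hold for every
$v$. The vacuum is Lorentz invariant only for $v=0$. We have the decomposition
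\eqref{eq:intro}, where $T^0$ is the stress tensor for $v=0$ and
\[ L_{\mu\nu}=v_\mu\partial_\nu\varphi+v_\nu\partial_\mu\varphi
 -\eta_{\mu\nu}\,v\cdot\partial\varphi. \]
The only non-invariant term in $w$ is $\la L(x)L(0)\ra$. It is quadratic in $v$ and has
scaling degree $d$, so that (SD) holds. A modular boost $(g,V)$ acts on $T$ by replacing $v$ with
$g^{-1}v$.

(b) For $d=4$, the same construction applies to the Maxwell field $F_{\mu\nu}+c_{\mu\nu}\one$
with a constant $2$-form $c$. Tensor products of these models with Lorentz invariant
vacuum representations also satisfy (V1)--(V3) and (SD).
\end{ex}

\section{The two-point function of the stress tensor}\label{sec:3}

\subsection{Invariance of the massive part}

In Example~\ref{ex:free} the failure of Lorentz invariance of $w$ is confined to the
light cone in momentum space. We now show that this is a general fact.

\begin{thm}\label{thm:massive}
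{\rm(Massive Invariance Theorem)} If {\rm(SD)} holds, then the distribution
$\la T(x)E_{(0,\infty)}T(0)\ra$ is $G$-invariant.
\end{thm}

\begin{proof}
We have to show that $M_s$ is $G$-invariant for $\rho$-almost every $s>0$.

{\bf Step 1: Averaging.} Let $K=\mathrm O_{d-1}(\R)$ be the stabilizer of $e_0$ and put
\[ N_s=\frac12\int_Kk.(M_s+M_s^\top)\,dk. \]
This polynomial is $K$-invariant, positive and conserved, and it is even by
\eqref{eq:KL}. Let $\bar w$ be the distribution defined by the family $(N_s)$, and let
$N_{s,j}$ and $\bar w_j$ be the components on which $h$ has the eigenvalue $j\in\mathbb Z$.
The $F_\ell$ are the only irreducible finite dimensional $G$-modules with non-zero
$\mathrm{SO}_{d-1}(\R)$-fixed vectors, so $\bar w=\sum_\ell\bar w^{(\ell)}$. Averaging
commutes with the projections onto these types and does not increase scaling degrees. As the
eigenvalues of $h$ on $F_\ell$ are at most $\ell$, (SD) gives
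\begin{equation}\label{eq:sdj}
 \sd(\bar w_j)<d+4-j\quad\mbox{for}\quad j\geq2.
\end{equation}
Further, $-e^{\pi ih}={\rm diag}(1,1,-1,\dots,-1)$ lies in $K$, and $-\one$ fixes every even
element of $\cE_n$. Hence $e^{\pi ih}$ fixes $N_s$, and only even $j$ occur.

{\bf Step 2: The top component.} Suppose that $\bar w_j\neq0$ for some $j>0$, and let $j$ be
maximal. Then $N_{s,j}=\lim_{t\to\infty}e^{-jt}\exp(th).N_s$ is positive and conserved for almost
every $s$. Assume that it has degree $r\geq 0$ for all $s$ in a set of positive measure. The leading
homogeneous part of a non-zero harmonic polynomial does not vanish identically on the light cone.
By positivity, $\tr N_{s,j}(p)$ therefore grows like $|\bp|^r$ in an open set of directions. Thus
\[ \liminf_{R\to\infty}R^{-(r+d-2)}\int_{p^0\leq R}\tr N_{s,j}\,d\sigma_s>0 \]
for these $s$. Fatou's Lemma, \eqref{eq:sd} and \eqref{eq:sdj} yield $r+j<6$. The number $r$ is even,
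and it is not zero because a constant conserved form vanishes. It follows that $j=2$ and that
$N_{s,2}$ has degree at most $2$ for almost every $s$.

{\bf Step 3: Massive shells.} Let $s>0$ and let $Q$ be positive and conserved on the shell, of
degree at most $2$. We claim that $Q=0$. On the quadric $p^2=s$ we can write
\[ Q(p)(e_0\odot e_0,e_0\odot e_0)=a(\bp)+p^0b(\bp) \]
with polynomials $a,b$ of degree at most $2$. Since $p^0e_0=p-\bp$, conservation implies
\[ (p^0)^4\big(a(\bp)+p^0b(\bp)\big)=Q(p)(\bp\odot\bp,\bp\odot\bp)=O(|\bp|^4) \]
for $\bp\to0$ on both sheets $p^0=\pm\sqrt{s+\bp^2}$. Hence $a=b=0$. The same argument applies
to every timelike unit vector $u$ in place of $e_0$. By positivity, all $u\odot u$ lie in the null
space of $Q(p)$. They span $S^2\R^d$, and the claim follows.

So, for almost every $s>0$, we have $N_{s,j}=0$ for $j>0$. The reflection of $x^1$ belongs to $K$
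and reverses $h$, so the same holds for $j<0$. Thus $N_s$ is fixed by $K$ and by $\exp(\R h)$,
hence by $G$.

{\bf Step 4: Removing the average.} Fix such an $s$, and define a norm on $\cE_n$ by integrating the
trace norm of $M(p)$ over a non-empty bounded open part of the shell. On positive elements this norm
is additive and invariant under transposition. Therefore
\[ \int_K\|gk.M_s\|\,dk=\|g.N_s\|=\|N_s\|\quad\mbox{for}\quad g\in G. \]
The seminorms $Z\mapsto\int_K\|Z(k.M_s)\|\,dk$ and $Z\mapsto\max_K\|Z(k.M_s)\|$ on
${\rm End}(\cE_n)$ have the same kernel, so they are equivalent. Hence the orbit $G.M_s$ is bounded.
Every boost generator is diagonalizable on $\cE_n$ with real eigenvalues, so it annihilates $M_s$.
The boosts generate $G$, and this completes the proof.
\end{proof}

\subsection{Lorentz charges}

Let $S$ be a conserved symmetric tensor field among the $\phi_i$. For $A\in\cP$ and $X\in\g$, put
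\[ q^S_X(A)=\int_{x^0=0}\la[S_{0\nu}(x),A]\ra\,(Xx)^\nu\,d\bx. \]
The integrand is the time component of a smooth conserved current with spatially compact support. So
the integral has the same value at all times, and \eqref{eq:ward} gives, for
$A=\phi_{i_1}(f_1)\cdots\phi_{i_n}(f_n)\in\cP$,
\begin{equation}\label{eq:var}
 \frac{d}{dt}\Big|_{t=0}\la\phi_{i_1}(e^{tX}.f_1)\cdots\phi_{i_n}(e^{tX}.f_n)\ra=i\,q^T_X(A).
\end{equation}
The next proposition combines the Goldstone argument of \cite{ES67} with a helicity argument in the
spirit of \cite{MR71}. Its proof does not use (V3).

\begin{prop}\label{prop:goldstone}
If $w_S$ is $G$-invariant, then $q^S_X=0$ for all $X\in\g$.
\end{prop}

\begin{proof}
Let $A$ be hermitian and put $C_I(x)=\la S(x)E_IA\ra-\la AE_IS(x)\ra$. These functions are smooth,
bounded and conserved. By Lemma~\ref{lem:basic}(d) they are supported in
$\{|\bx|\leq|x^0|+R\}$, with $R$ independent of $I$. So
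$q_I=\int_{x^0=t}(C_I)_{0\nu}(x)(Xx)^\nu\,d\bx$ does not depend on $t$.
For $I=[\delta^2,\infty)$ the Fourier transform of $C_I$ is supported in $|p^0|\geq\delta$.
Integrating against a Schwartz function of $t$ with integral $1$ and spectrum in $(-\delta,\delta)$,
we find $q_I=0$. For $\delta\to0$ these $C_I$ converge uniformly to $C_{(0,\infty)}$. Hence, in the
notation of Proposition~\ref{prop:KL}(b),
\begin{equation}\label{eq:q}
 q^S_X(A)=q_{\{0\}}=i\sum_{k=1}^{d-1}X^\nu{}_k\,\frac{\partial b_{0\nu}}{\partial p^k}(0).
\end{equation}

Let $p$ lie on the shell $p^2=0$, and choose a null vector $\bar p$ with $p\cdot\bar p=1$. For $e$
orthogonal to $p$ and $\bar p$, the nilpotent element $Z_ex=(p\cdot x)e-(e\cdot x)p$ of $\g$
annihilates $p$. As $M_0$ is invariant, $\exp(tZ_e)$ preserves the positive form $M_0(p)$. The
orbits of this group are polynomial in $t$, so the range of $Z_e$ on $S^2\R^d$ lies in the null space of
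$M_0(p)$. This null space contains $p\odot\R^d$, and
\[ Z_e(\bar p\odot\bar p)=2e\odot\bar p,\qquad
 Z_e(e'\odot\bar p)\in e\odot e'+p\odot\R^d\quad\mbox{for}\quad e'\perp p,\bar p. \]
Hence it contains every $\epsilon$ with $\epsilon^{\mu\nu}p_\mu p_\nu=0$. By
Proposition~\ref{prop:KL}(b), $B_{\mu\nu}(p)$ is a multiple of $p_\mu p_\nu$ on the shell.

The same is then true for the quadratic Taylor term of $B$ at $0$, say
$B^{(2)}_{\mu\nu}(p)=c(p)p_\mu p_\nu$. On the sphere $p^0=|\bp|=1$, both $c$ and $c\cdot(p^1)^2$ are
polynomial functions of degree at most $2$. Multiplication by $p^1$ raises the degree of a non-zero
polynomial function on the sphere, because $p^1$ is prime to $\bp^2$. So $c$ is constant. Comparing
with $B=a+p^0b$, we see that $b_{00}$ has no linear term and that the linear term of $b_{0k}$ is
$-cp^k$. Now \eqref{eq:q} equals $-ic\sum_kX^k{}_k=0$.
\end{proof}

\section{Modular boosts and free fields}\label{sec:4}

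In this section we assume (V1)--(V3) and (SD). For $\gamma\in\Gamma$ we consider the field
\[ \chi_\gamma:=\Theta^\gamma-\Theta, \]
which compares the modular action on the stress tensor with the geometric one. These fields have
vanishing vacuum expectation values and satisfy the cocycle identity
\begin{equation}\label{eq:cocycle}
 \chi_{\gamma\gamma'}=(\chi_\gamma)^{\gamma'}+\chi_{\gamma'}.
\end{equation}

\subsection{The wave equation}

\begin{prop}\label{prop:wave}
We have $\Box\chi_\gamma=0$ for all $\gamma\in\Gamma$. If $w$ is $G$-invariant, then all
$\chi_\gamma$ vanish.
\end{prop}

\begin{proof}
By \eqref{eq:cocycle} it suffices to consider a modular boost $\gamma=(g,V)$ of a wedge $W$. Let
$I=(0,\infty)$, or $I=[0,\infty)$ if $w$ is invariant. Put $\xi(f)=E_I\Theta(f)\Omega$ and let $\cK_I$ be the
closed complex span of these vectors. By Theorem~\ref{thm:massive}, $U_I(g)\xi(f)=\xi(g.f)$ defines a
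unitary representation of $G$ on $\cK_I$. Let $\sK(W)$ and $\sK(W')$ be the closed real spans of the
$\xi(f)$ with $f$ compactly supported in $W$ and $W'$, respectively.

The Bisognano--Wichmann Theorem (\cite{BW75, BW76}) for the generalized free field with two-point
function $\la\Theta(x)E_I\Theta(0)\ra$ says that, in $\cK_I$, the subspace $\sK(W)$ is standard with
\begin{equation}\label{eq:BW}
 \sK(W)'=\sK(W')\quad\mbox{and}\quad\Delta_{\sK(W)}^{-it/2\pi}=U_I(\exp th_W).
\end{equation}
We recall the argument, which works in every dimension. The invariant polynomials $M_s$ are fixed
by $r=e^{\pi ih_W}$. By \eqref{eq:KL}, $J\xi(f)=\xi(r.f)$ therefore extends to a conjugation commuting with
$U_I(\exp\R h_W)$. For $f$ compactly supported in $W$, the map $t\mapsto\xi(e^{th_W}.f)$ extends
analytically to the strip $0<{\rm Im}\,t<\pi$ with boundary value $J\xi(f)$ at $\pi i$. So $\sK(W)$ is a
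cyclic, boost invariant subspace of the standard subspace defined by $J$ and the boosts. By
Lemma~\ref{lem:takesaki}(a) they coincide, and likewise for $W'$.

By Lemma~\ref{lem:basic}(c) we have $\sK(W)\subseteq\sH(W)$ and $\sK(W')\subseteq\sH(W)'$. In view of
\eqref{eq:BW} and Lemma~\ref{lem:takesaki}(b), $V$ restricts to $U_I(g)$ on $\cK_I$. As $V$ commutes with
$E_I$, this means that $E_I\chi_\gamma(f)\Omega=0$. Hence $\chi_\gamma(\Box f)\Omega=0$, and even
$\chi_\gamma(f)\Omega=0$ if $I=[0,\infty)$. The field $\chi_\gamma$ is $W$-local by
Lemma~\ref{lem:basic}(b), so both assertions follow from Lemma~\ref{lem:basic}(a).
\end{proof}

\subsection{Locality}

The following lemma is a variant of the Jost--Schroer Theorem for zero mass (\cite{Po69}). The point
is that the wave equations are required only at spacelike separation, and commutativity only for
one wedge.

\begin{lem}\label{lem:transport}
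Let $\psi,\psi'$ be $W$-local fields with $[\psi(x),\psi'(y)]=0$ for $x-y\in W'$. Let $\Sigma$ be
either $\R^d$ or $\{z:z^2<0\}$, and suppose that
\[ [\Box\psi(x),\psi'(y)]=[\psi(x),\Box\psi'(y)]=0\quad\mbox{for}\quad x-y\in\Sigma. \]
Then $[\psi(f),\psi'(f')]\in\CC\one$ for all compactly supported $f,f'$ with
$\supp f-\supp f'\subseteq\Sigma$.
\end{lem}

\begin{proof}
We choose coordinates with $W=W_R$, fix components of the two fields and a test function $k$, and
consider the vector valued tempered distribution
\[ v(z)=\int[\psi(y+z),\psi'(y)]\Omega\;k(y)\,dy. \]
By Lemma~\ref{lem:basic}(a) it suffices to show that $v$ takes values in $\CC\Omega$ on $\Sigma$. By
translation covariance, the two wave equations read $\Box v=0$ and $(iP-\partial)^2v=0$ on $\Sigma$.

Decompose $\Omega^\perp=\int^\oplus\cH_p$ over the spectrum of $P$. Since Schwartz space is nuclear, the
component of $v$ in $\Omega^\perp$ decomposes into $\cH_p$-valued tempered distributions $v_p$
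(\cite[Ch.~I, \S4]{GV64}). For almost every $p$, the distribution $v_p$ vanishes on $W'$ and satisfies both equations with $p$
in place of $P$. Equivalently, $u(z)=e^{-ip\cdot z/2}v_p(z)$ satisfies
\begin{equation}\label{eq:transport}
 p\cdot\partial u=0\quad\mbox{and}\quad(\Box-p^2/4)u=0\quad\mbox{on }\Sigma.
\end{equation}
The two rays $\R_+(e_0\pm e_1)$ have spectral measure zero by Proposition~\ref{prop:KL}(b), so we may
assume that $p^0>|p^1|$.

The function $t\mapsto(z+tp)^2$ is convex, so each line $z+\R p$ meets $\Sigma$ in an interval. By the
first equation in \eqref{eq:transport}, $u|_\Sigma$ thus descends to the image $\bar\Sigma$ of $\Sigma$ in
$\R^d/\R p$. This image is the whole quotient or the complement of the origin. Moreover, $u$ vanishes
on the image of $W'$, which is the half space $\{p^0z^1<p^1z^0\}$.

If $p^2>0$, the second equation in \eqref{eq:transport} is elliptic on the connected set $\bar\Sigma$. So
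$u$ is real analytic, and hence zero. If $p^2=0$, we use coordinates
$(\tau,z_\perp)\in\R\times\R^{d-2}$ on the quotient, with $\tau=p\cdot z$, in which the second equation says that $u$ is harmonic
in $z_\perp$. The linear form $p^0z^1-p^1z^0$ is spacelike, hence not a multiple of $\tau$. After smearing
in $\tau$ with a function of compact support, we therefore obtain a harmonic function on
$\R^{d-2}\setminus\{0\}$ which vanishes on a half space. As $d\geq4$, its domain is connected and it vanishes
identically. So $u$ is supported in $z_\perp=0$. Being harmonic in $z_\perp$ near every point of
$\bar\Sigma$, it is zero.
\end{proof}

\begin{prop}\label{prop:upgrade}
Let $\chi$ be a $W$-local symmetric tensor field with $\Box\chi=0$. If $\Theta+\chi$ is a local field,
then $\chi$ is relatively local.
\end{prop}

\begin{proof}
Put $\Theta_1=\Theta+\chi$. For $(x-y)^2<0$ we have
\[ 0=[\Theta_1(x),\Theta_1(y)]-[\Theta(x),\Theta(y)]
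 =[\chi(x),\Theta(y)]+[\Theta_1(x),\chi(y)]. \]
Applying $\Box_y$ gives $[\chi(x),\Box\Theta(y)]=0$ in this region. By Lemma~\ref{lem:transport},
\begin{equation}\label{eq:cnumber}
 [\chi(f),T(k)]\in\CC\one
\end{equation}
whenever $f$ and $k$ have compact, spacelike separated supports.

Let $f$ be supported in a closed double cone, and let $\cO$ be the set of points spacelike to this
double cone. It is open and connected. Fix a field $\phi=\phi_j$ and a point $y_0\in\cO$. By (V3) there are
a ball $\mathcal B\subseteq\cO$ around $y_0$ and, for each $a\in\R^d$, a test function $k$ compactly supported in $\cO$
such that
\[ i[T(k),\phi(f')]=\frac{d}{dt}\Big|_{t=0}\phi(f'_{ta})\quad\mbox{for}\quad
 \supp f'\subseteq\mathcal B. \]
If $f'$ and $f'_a$ are supported in $\mathcal B$, then so is $f'_{ta}$ for $0\leq t\leq1$. By
Proposition~\ref{prop:eb}(b), the operator $e^{-itT(k)}\phi(f'_{ta})e^{itT(k)}$ is then constant in $t$. By
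\eqref{eq:cnumber}, conjugation with $e^{iT(k)}$ changes $\chi(f)$ only by a scalar. Hence
\[ [\chi(f),\phi(f'_a)]=e^{iT(k)}\,[\chi(f),\phi(f')]\,e^{-iT(k)}. \]
So the distribution $[\chi(f),\phi(\cdot)]$ vanishes on all of $\mathcal B$ if it vanishes near one point of
$\mathcal B$. Its support therefore meets $\cO$ in an open and closed subset. By $W$-locality this subset is
not all of $\cO$, and so it is empty.
\end{proof}

\begin{thm}\label{thm:local}
{\rm(Locality Theorem)} The $\chi_\gamma$, $\gamma\in\Gamma$, are relatively local free massless fields.
Any two of them commute at spacelike separation, and all their commutators are scalars.
\end{thm}

\begin{proof}
Suppose that $\Theta^\gamma$ is relatively local, as is the case for the identity of $\Gamma$, and let
$\gamma'$ be a modular boost of a wedge $W$. Then $\Theta^{\gamma\gamma'}$ is a local field, and it is
$W$-local by Lemma~\ref{lem:basic}(b). Propositions~\ref{prop:wave} and~\ref{prop:upgrade} show that it is
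relatively local. By induction on the word length, all $\Theta^\gamma$ are relatively local.

In particular $\Theta^{\gamma_1\gamma_2^{-1}}$ and $\Theta$ commute at spacelike separation. Acting with
$\gamma_2$, we obtain the same for $\Theta^{\gamma_1}$ and $\Theta^{\gamma_2}$, and hence for
$\chi_{\gamma_1}$ and $\chi_{\gamma_2}$. Lemma~\ref{lem:transport} with $\Sigma=\R^d$ now shows that their
commutators are scalars.
\end{proof}

\subsection{The Structure Theorem}

\begin{thm}\label{thm:main}
{\rm(Structure Theorem)} Let $(\phi_i)$ be a vacuum representation in dimension $d\geq4$ satisfying
{\rm(SD)}. Then
\[ T=\la T\ra\one+L+T^0, \]
where $L$ and $T^0$ are conserved symmetric tensor fields which, together with the $\phi_i$, form a
local family. They have the following properties:
\begin{itemize}
\item[\rm(a)] $L$ is a free massless field.
\item[\rm(b)] For every wedge $W$ and $t\in\R$,
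\[ \Delta_W^{-it/2\pi}\,T^0(f)\,\Delta_W^{it/2\pi}=T^0(\exp(th_W).f). \]
In particular, all Wightman functions of $T^0$ are Poincar\'e invariant.
\item[\rm(c)] The variation \eqref{eq:var} of the vacuum is generated by $L$, i.e., $q^T_X=q^L_X$ for
all $X\in\g$.
\item[\rm(d)] The vacuum is Lorentz invariant if and only if $L=0$.
\end{itemize}
\end{thm}

\begin{proof}
Let $\cX$ be the real span of the operators $\chi_\gamma(f)$, and let $\cX(\cO)$ be the subspace obtained
from test functions with compact support in $\cO$. Let $\cK\subseteq E_0\cH$ be the closed complex span of
$\cX\Omega$, and let $E$ be the projection onto $\cK$. It commutes with $U$ and, by \eqref{eq:cocycle}, with
$V$ for all $(g,V)\in\Gamma$. We shall construct $L$ in such a way that $L(f)\Omega=E\Theta(f)\Omega$.

{\bf Step 1: Localization of the projected vectors.} For a wedge $W$, the real subspace
$\overline{\cX(W')\Omega}$ is contained in $\sH(W)'$ by Theorem~\ref{thm:local}. It is invariant under
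$\Delta_W^{i\R}$ by \eqref{eq:cocycle}, and its complex span is dense in $\cK$ by the Reeh--Schlieder
argument. Lemma~\ref{lem:takesaki}(a) shows that it equals $E\sH(W)'$. After translation, we obtain
\begin{equation}\label{eq:proj}
 E\Theta(f)\Omega\in\overline{\cX(W'+a)\Omega}\quad\mbox{for $f$ compactly supported in $W'+a$}.
\end{equation}

{\bf Step 2: Field operators for vectors in $\cK$.} Let $\cK_*$ be the space of all $\xi\in\cK$ with
\[ \|\xi\|_*:=\|H^{-1/2}\xi\|+\|H^{1/2}\xi\|<\infty. \]
For $u\in V_+$ and $Y\in\cX$, put $H_u=P\cdot u$ and $\partial_uY=i[H_u,Y]\in\cX$. Commutators in $\cX$ are
scalars, so that on $\cH^\infty$
\[ 0\leq e^{-itY}H_ue^{itY}=H_u+t\,\partial_uY+t^2\|H_u^{1/2}Y\Omega\|^2\one\quad\mbox{for}\quad t\in\R. \]
It follows that $\pm\partial_uY\leq\|H_u^{1/2}Y\Omega\|(\one+H_u)$. We apply this to $Y$ and to
$\partial_uY$, use Lemma~\ref{lem:form} for $H_u$, and compare $H_u$ with $H$. This gives a constant $c_u$ with
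\begin{equation}\label{eq:bound}
 \|(\partial_uY)(\one+H)^{-1}\|\leq c_u\|(\partial_uY)\Omega\|_*\quad\mbox{for}\quad Y\in\cX.
\end{equation}

Let $\cX_0\subseteq\cX$ be spanned by the $\chi_\gamma(f)$ with $\hat f\in C_c^\infty(\R^d\setminus\{0\})$.
By the wave equation, we may cut off such an $\hat f$ away from the light cone, so that it vanishes near $p^0=0$. Hence every element of $\cX_0$
has the form $\partial_{e_0}Y$. The space $\cX_0\Omega$ is dense in $\cK$ and invariant under all
operators $\kappa(H)$ with complex valued $\kappa\in C_c^\infty((0,\infty))$. So it is dense in $\cK_*$.
By \eqref{eq:bound}, the assignment $Y\Omega\mapsto Y$, $Y\in\cX_0$, is well defined and extends to a real
linear map $\Phi$ from $\cK_*$ to symmetric operators on $\cH^\infty$ with
\[ \|\Phi(\xi)(\one+H)^{-1}\|\leq c_{e_0}\|\xi\|_*. \]
By continuity, $\Phi$ is translation covariant and
$[\Phi(\xi),\Phi(\xi')]=2i\,{\rm Im}\la\xi,\xi'\ra\one$ in the sense of forms. For $Y\in\cX$, cutting off
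the Fourier transforms of the test functions near $0$ and $\infty$ yields $Y_n\in\cX_0$ with
$\|\partial_u(Y-Y_n)\Omega\|_*\to0$. Therefore \eqref{eq:bound} also implies
\begin{equation}\label{eq:PhiY}
 \Phi\big((\partial_uY)\Omega\big)=\partial_uY\quad\mbox{for}\quad Y\in\cX,\ u\in V_+.
\end{equation}

{\bf Step 3: The field $L$.} The polynomial $M_0$ describes the vectors $E_0\Theta(f)\Omega$, and $1/p^0$ is
$\sigma_0$-integrable near the origin because $d\geq4$. So $\|E\Theta(f)\Omega\|_*\leq\|E_0\Theta(f)\Omega\|_*$ is
bounded by a Schwartz seminorm of $f$. Thus
\[ L(f):=\Phi(E\Theta(f)\Omega) \]
defines a conserved free massless field with $L(f)\Omega=E\Theta(f)\Omega$.

We show that $L$ is relatively local. Let $f$ be compactly supported in $W'+a$ and let $A\in\cP(W+a)$. By
\eqref{eq:proj} there are $Y_n\in\cX(W'+a)$ with $Y_n\Omega\to L(f)\Omega$. For a scalar function $k\in C_c^\infty(W')$, the
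operators $Y_n^k=\int k(x)U(x)Y_nU(x)^*dx$ also lie in $\cX(W'+a)$. For $u\in V_+$, the vectors
$(\partial_uY_n^k)\Omega$ converge to $iH_uL(k*f)\Omega$ in $\cK_*$. By \eqref{eq:PhiY} and
Theorem~\ref{thm:local}, the operator $i[H_u,L(k*f)]$ therefore commutes with $A$. Letting $k$ tend to the
Dirac measure, we obtain the same for $i[H_u,L(f)]$, and by linearity for all $u\in\R^d$.

Now fix $e\in W'$. By what we have just shown, $[L(f_{te}),A]$ is independent of $t\geq0$. The set
$\{p\cdot e=0\}$ is a $\sigma_0$-null set, so that
\[ \frac1R\int_0^RU(te)L(f)\Omega\,dt\longrightarrow0\quad\mbox{in $\cK_*$ for }R\to\infty. \]
Averaging over $t$ thus gives $[L(f),A]=0$. Hence $L$ is relatively local. It is also local, because
$[L(f),L(f')]=\la[L(f),\Theta(f')]\ra\one$. Consequently $L$, $T^0:=\Theta-L$ and the $\phi_i$ form a local
family, and (a) is proved.

{\bf Step 4: Covariance.} Let $\gamma=(g,V)$ be a modular boost of $W$. Since
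$T^0(f)\Omega=(\one-E)\Theta(f)\Omega$ and $V$ commutes with $E$, we have
\[ \big((T^0)^\gamma-T^0\big)(f)\Omega=(\one-E)\chi_\gamma(f)\Omega=0. \]
By Lemma~\ref{lem:basic}(a),(b) we conclude that $(T^0)^\gamma=T^0$. The unitaries $V$ fix $\Omega$ and the
boosts generate $G$, so (b) follows.

Proposition~\ref{prop:goldstone}, applied to the enlarged local family and to $S=T^0$, gives
$q^{T^0}_X=0$. This is (c). If $L=0$, then \eqref{eq:var} vanishes for all test functions with compact support. As $G$ is
connected, the vacuum is Lorentz invariant. Conversely, if the vacuum is Lorentz invariant, then all
$\chi_\gamma$ vanish by Proposition~\ref{prop:wave}, so that $\cK=\{0\}$ and $L=0$. This proves (d).
\end{proof}

\begin{cor}
Under the assumptions of {\rm Theorem~\ref{thm:main}}, the Wightman functions of $\Box T$ are
Poincar\'e invariant, even if the vacuum is not.
\end{cor}

\begin{proof}
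We have $\Box T=\Box T^0$.
\end{proof}

\begin{rem}\label{rem:main}
(a) Goldstone's Theorem provides massless one-particle vectors. Theorem~\ref{thm:main} says more: those
which account for the breaking are created by a local field solving the wave equation on all of
$\cH^\infty$. The creation operators formed from such a field with solutions of the wave equation do not depend on time, so
its incoming and outgoing versions coincide. In this sense the Goldstone bosons of Lorentz symmetry do
not interact.

(b) The energy bounds are needed only for $T$. Suppose that the other $\phi_i$ are arbitrary tempered
Wightman tensor fields. We may then apply Theorem~\ref{thm:main} to $T$ alone, on the subspace which it
generates from $\Omega$. If $L=0$ there, then $w$ is invariant. The proofs of Lemma~\ref{lem:basic}(d) and
Propositions~\ref{prop:KL} and~\ref{prop:goldstone} use no energy bounds, so \eqref{eq:var} shows that all
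Wightman functions of the $\phi_i$ are Lorentz invariant.
\end{rem}

\section{Applications to theories with Wilson expansions}\label{sec:5}

When a symmetry is spontaneously broken, the coefficients of the operator product expansion keep the
symmetry, and the state enters only through expectation values of local fields (\cite{Wi69}). We now
derive (SD) from this principle. The following definition is modeled on the axioms of \cite{HW10}, but
it concerns only two-point functions in the given vacuum.

\begin{defn}\label{def:wilson}
A vacuum representation has {\it covariant Wilson expansions} if there is a family $(O_k)$ of
translation covariant, hermitian, tempered tensor fields on $\cH$, not required to satisfy
\eqref{eq:eb}, with the following properties:
\begin{itemize}
\item[\rm(W1)] {\bf Dimensions:} Each $O_k$ belongs to an irreducible real tensor representation, and
$O_0=\one$. The numbers $D_k:=\frac12\sd\la O_k(x)O_k(0)\ra$ are positive for $k\neq0$.
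\item[\rm(W2)] {\bf Expansion:} Let $(\psi,D)$ be $(T,d)$ or one of the pairs $(O_l,D_l)$. For every
$\beta>0$ there is a finite sum
\[ \la\psi(x)\psi(0)\ra=\sum_kC_k(x)\la O_k\ra+R_\beta(x)\quad\mbox{near }x=0, \]
with $\sd(C_k)\leq2D-D_k$ and $\sd(R_\beta)\leq2D-\beta$.
\item[\rm(W3)] {\bf Covariance:} The maps $v\mapsto C_kv$ from tensors to germs of distributions
intertwine the actions of $\g$.
\end{itemize}
\end{defn}

Logarithmic corrections, as they occur in asymptotically free theories, do not affect scaling degrees
and are allowed.

\begin{lem}\label{lem:twist}
If $O_k$ is of type $F_\ell$ and $k\neq0$, then $D_k\geq\ell+\frac{d-2}{2}$.
\end{lem}

\begin{proof}
Write $D=D_k$ and let $\mu$ be the spectral measure of $\la O_k(x)O_k(0)\ra$. In the expansion of this
distribution the term $C_0$ is invariant. So there is $\delta>0$ such that every $X\in\g$ maps the distribution to one
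of scaling degree at most $2D-\delta$.

We first construct an invariant scaling limit, choosing the scales as P\'olya peaks. Let
$0<\varepsilon<\min(\delta/2,2D)$ and put
\[ m(R)=\tr\mu(\{p^0\leq R\}),\qquad\kappa(t)=\max(t^{2D-\varepsilon},t^{2D+\varepsilon}). \]
By \eqref{eq:sd} we have $m(R)=O(R^{2D+\varepsilon})$, and there are $r_n\to\infty$ with
$m(r_n)r_n^{\varepsilon-2D}\to\infty$. Choose $R_n\geq1$ at which $m(R)/\kappa(R/r_n)$ is at least half of its
supremum over $R\geq1$. Comparison with $R=r_n$ gives $m(R_n)R_n^{\varepsilon-2D}\to\infty$, so that
$R_n\to\infty$. Since $\kappa$ is submultiplicative,
\[ m(tR_n)\leq2\kappa(t)\,m(R_n)\quad\mbox{for}\quad tR_n\geq1. \]
Hence a subsequence of the measures $\mu(R_n\,\cdot\,)/m(R_n)$ converges, in the sense of tempered
distributions, to a positive matrix valued measure $\mu_\infty\neq0$ with
\begin{equation}\label{eq:growth}
 \tr\mu_\infty(\{p^0<t\})\leq2\kappa(t)\quad\mbox{for}\quad t>0.
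\end{equation}
In particular, it has no atom at the origin. It is annihilated by $\g$ because
$R_n^{2D-\delta+\varepsilon}/m(R_n)\to0$. So it is $G$-invariant.

The powers $n^{\otimes\ell}$ of the null vectors in any non-empty open part of the forward light cone span
$F_\ell$. We can therefore find a forward null vector $n$ and a compact set $Q\subseteq\{p\cdot n>0\}$ such that the
positive measure $\nu=\mu_\infty(n^{\otimes\ell},n^{\otimes\ell})$ satisfies $\nu(Q)>0$. We may assume that
$n=e_0+e_1$, and we write $p_\perp=(p^2,\dots,p^{d-1})$. The boost $g_R=\exp(-(\log R)h)$ satisfies $g_Rn=R^{-1}n$, so that
$\nu(g_RQ)=R^{2\ell}\nu(Q)$. On $g_RQ$, the quantity $p\cdot n$ is comparable to $R$, whereas $p_\perp$ and
$p\cdot p$ remain bounded.

The null rotations fixing $n$ preserve $\nu$, $p\cdot n$ and $p\cdot p$, and they act by
$p_\perp\mapsto p_\perp+(p\cdot n)b$ with $b\in\R^{d-2}$. For a sufficiently large constant $c$, the images of
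$g_RQ$ for $b\in(c/R)\mathbb Z^{d-2}$, $|b|\leq1$, are disjoint and contained in a set $\{p^0<c'R\}$. Hence
$\nu(\{p^0<c'R\})\geq c''R^{2\ell+d-2}$ for large $R$, with $c''>0$. Now \eqref{eq:growth} gives
$2\ell+d-2\leq2D+\varepsilon$, and $\varepsilon$ was arbitrarily small.
\end{proof}

\begin{prop}\label{prop:wilson}
Suppose that a vacuum representation has covariant Wilson expansions. If $d\in\{4,5\}$, then {\rm(SD)}
holds. For $d\geq6$ it holds provided that $D_k>\ell+d-4$ for all $O_k$ of type $F_\ell$, $\ell\geq2$.
\end{prop}

\begin{proof}
For $d\in\{4,5\}$ we have $\frac{d-2}2>d-4$, so that the inequality $D_k>\ell+d-4$ follows from
Lemma~\ref{lem:twist}. Fix $\ell\geq2$ and apply (W2) to $T$ with $\beta>\ell+d-4$. The left hand side and all
terms $C_k\la O_k\ra$ generate finite dimensional $\g$-modules, hence so does $R_\beta$. The action of $\g$
commutes with dilations, so that isotypic projections do not increase scaling degrees. By (W3), only those
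$O_k$ which are of type $F_\ell$ contribute to the component of this type. Their contributions have
scaling degree at most $2d-D_k<d+4-\ell$, and the same bound holds for $R_\beta$. Finally, the constant
$\la T\ra\otimes\la T\ra$ has scaling degree at most $0$ and no components with $\ell>4$. This proves (SD).
\end{proof}

The additional hypothesis for $d\geq6$ is weaker than the unitarity bound $D_k\geq\ell+d-2$ of a conformal
theory (\cite{Mi98}). In the physical dimension we arrive at the following statement.

\begin{thm}\label{thm:nogo}
{\rm(Lorentz Invariance Theorem)} Consider a vacuum representation on $1$+$3$-dimensional Minkowski
space with covariant Wilson expansions. Then the conclusions of {\rm Theorem~\ref{thm:main}} hold. In
particular, if there is no non-zero relatively local free massless field, then the vacuum is Lorentz
invariant, and $U$ extends to a unitary representation of the connected Poincar\'e group which fixes
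$\Omega$ and under which all $\phi_i$ are covariant.
\end{thm}

\begin{proof}
Combine Proposition~\ref{prop:wilson} with Theorem~\ref{thm:main}. If $L=0$, the invariance of the Wightman
functions shows that
$\phi_{i_1}(f_1)\cdots\phi_{i_n}(f_n)\Omega\mapsto\phi_{i_1}(g.f_1)\cdots\phi_{i_n}(g.f_n)\Omega$ defines the
required unitaries.
\end{proof}

In this case all Wightman axioms hold, so that the PCT and the Bisognano--Wichmann Theorem apply. Thus, under our hypotheses,
a spontaneous violation of PCT symmetry in the vacuum also requires a free massless field.

\section{Outlook}\label{sec:6}

Our notion of a vacuum includes the relativistic spectral condition, i.e., stability for every inertial
observer. This cannot be dropped, because ordinary media at zero temperature break the boosts and have
interacting excitations. Among the framids of \cite{NPPR15}, our results therefore concern those whose
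Goldstone modes propagate with the speed of light. They say nothing about states with slower modes.

We have also not proved that (SD) follows from (V1)--(V3). It enters only through
Theorem~\ref{thm:massive}, whose conclusion is in turn necessary for a decomposition as in
Theorem~\ref{thm:main}. This leads to the following question.

\begin{prob}
Do (V1)--(V3) imply that $\la T(x)E_{(0,\infty)}T(0)\ra$ is Lorentz invariant?
\end{prob}

In Example~\ref{ex:free}, the field $L$ is linear in a free field strength, and an automorphism which
shifts this field strength maps the given vacuum to an invariant one. Theorem~\ref{thm:main} establishes
this picture for the stress tensor, but it does not describe how the other fields depend on the free
ones.

\begin{prob}
Under the assumptions of Theorem~\ref{thm:main}, is every vacuum obtained from a Lorentz invariant one by
adding constants to free $p$-form field strengths?
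\end{prob}

\appendix

\section{Appendices}

\subsection{Standard subspaces}

A closed real subspace $\sV\subseteq\cH$ is {\it standard} if $\sV\cap i\sV=\{0\}$ and $\sV+i\sV$ is dense. It is
then the fixed point space of a closed antilinear involution $S_\sV=J_\sV\Delta_\sV^{1/2}$ with domain
$\sV+i\sV$. Its orthogonal space $\sV'$ with respect to ${\rm Im}\la\cdot,\cdot\ra$ is standard with
$S_{\sV'}=S_\sV^*$. We refer to \cite{Lo08} for these facts.

\begin{thm}\label{thm:borchers}
{\rm(Borchers' Theorem; \cite{Bo92}, \cite{Lo08})} Let $U$ be a representation of $\R^d$ with spectrum in
$\overline{V_+}$, let $W$ be a wedge, and let $\sV$ be a standard subspace with $U(a)\sV\subseteq\sV$ for
$a\in\overline W$. Then
\[ \Delta_\sV^{-it/2\pi}U(a)\Delta_\sV^{it/2\pi}=U(e^{th_W}a)\quad\mbox{and}\quad
 J_\sV U(a)J_\sV=U(e^{\pi ih_W}a). \]
In particular, the projections $E_I$ commute with $\Delta_\sV^{i\R}$ and $J_\sV$, and they preserve $\sV$ and
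$\sV'$.
\end{thm}

Here the one-parameter version of the theorem is applied to the two lightlike directions of $W$. The
translations along the edge preserve $\sV$, so they commute with its modular objects.

\begin{lem}\label{lem:takesaki}
Let $\sK$ be a closed real subspace of the standard subspace $\sV$, and let $E$ be the projection onto
$\cK=\overline{\sK+i\sK}$.
\begin{itemize}
\item[\rm(a)] If $\Delta_\sV^{it}\sK=\sK$ for all $t\in\R$, then $E\sV=\sK$.
\item[\rm(b)] If the complement $\sK'$, formed in $\cK$, is contained in $\sV'$, then $\Delta_\sV^{it}$ restricts
to $\Delta_\sK^{it}$ on $\cK$.
\end{itemize}
\end{lem}

\begin{proof}
(a) The projection $E$ commutes with $\Delta_\sV^{i\R}$. The invariant dense subspace $\sK+i\sK$ of $\cK$ is a
core for $\Delta_\sV^{1/2}|_\cK$. It is closed in the graph norm, so it is the whole domain. As $S_\sV$ preserves
it, we get $J_\sV\cK=\cK$. Hence $E$ commutes with $S_\sV$, and $E\sV=\sV\cap\cK=\sK$.

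(b) We have $S_\sK\subseteq S_\sV$ and $S_\sK^*=S_{\sK'}\subseteq S_{\sV'}=S_\sV^*$. Therefore
$\Delta_\sK\subseteq\Delta_\sV$, and the resolvents of the two operators agree on $\cK$.
\end{proof}

\subsection{Linear energy bounds}\label{app:eb}

For a field $\psi$ we have $i[H,\psi(f)]=-\psi(\partial_0f)$. By \eqref{eq:eb}, all iterated commutators of
$\psi(f)$ with $H$ are therefore $H$-bounded. The following statements are the usual consequences of Nelson's
commutator theorem; see \cite{DF77} and \cite[\S2]{TL99}.

\begin{prop}\label{prop:eb}
Let $A$ and $B$ be smeared fields in the sense of {\rm Definition~\ref{def:field}}.
\begin{itemize}
\item[\rm(a)] $A$ is a continuous operator on the Fr\'echet space $\cH^\infty$ and is essentially selfadjoint
there.
\item[\rm(b)] The unitaries $e^{itA}$ preserve $\cH^\infty$, and $(t,\Psi)\mapsto e^{itA}\Psi$ is a smooth map
$\R\times\cH^\infty\to\cH^\infty$. In particular,
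$\frac{d}{dt}e^{itA}Be^{-itA}=ie^{itA}[A,B]e^{-itA}$ on $\cH^\infty$, and likewise with $P\cdot u$ in place of $B$.
\item[\rm(c)] $[A,B]=0$ on $\cH^\infty$ if and only if the groups $e^{i\R A}$ and $e^{i\R B}$ commute.
\end{itemize}
\end{prop}

\begin{lem}\label{lem:form}
Let $A$ be a finite sum of smeared fields and put $\Lambda=\one+H$. If $\pm A\leq c_1\Lambda$ and
$\pm i[H,A]\leq c_2\Lambda$ on $\cH^\infty$, then $\|A\Lambda^{-1}\|\leq c_1+c_2$.
\end{lem}

\begin{proof}
From $\Lambda^{-1/2}=\frac1\pi\int_0^\infty\lambda^{-1/2}(\Lambda+\lambda)^{-1}d\lambda$ we obtain
\[ A\Lambda^{-1}=\Lambda^{-1/2}A\Lambda^{-1/2}
 +\frac1\pi\int_0^\infty\lambda^{-1/2}(\Lambda+\lambda)^{-1}[H,A]\,\Lambda^{-1/2}(\Lambda+\lambda)^{-1}d\lambda. \]
The first term has norm at most $c_1$, and the integrand has norm at most
$c_2\lambda^{-1/2}(1+\lambda)^{-1}$.
\end{proof}

\end{document}
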